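\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\P{{\mathcal P}}
\def\W{{\mathcal W}}
\def\G{{\mathcal G}}
\def\cR{{\mathcal R}}

\title{Sanov's theorem for arbitrary tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a form of Sanov's theorem with matching upper and lower bounds for every law on $\R^d$ with a finite mean, every sample size $n$, and every Borel set of measures. It is valid at all scales above the typical Wasserstein error of the empirical measure. The rate is still relative entropy, but it is minimized over measures that give each cube of a coarse grid an integer multiple of $1/n$. Up to a small enlargement of the set, the resulting formula is accurate to a factor $1\pm\epsilon$. For heavy-tailed laws this supplies the lower bounds missing from Lacker's non-exponential Sanov theorem, without regular variation or subexponentiality, and a version holds on general Polish spaces. We also find the logarithmic tail asymptotics of sums for every heavy-tailed real law with a finite mean, and we characterize the laws that satisfy Cram\'er's theorem at some sublinear speed. The proof combines the entropy method with an inequality for random matchings.
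\end{abstract}

\maketitle

\section{Introduction}

The goal of this paper is a version of Sanov's theorem that stays sharp when the sampling law has heavy tails. In the Wasserstein topology, which is strong enough to control sample means, the classical theorem holds if and only if all exponential moments are finite \cite{schied,wangwangwu}. For a heavy-tailed law one can shift the mean at arbitrarily small entropy cost, by sending a small mass far away. Lacker \cite{lacker} therefore replaced relative entropy by other convex functionals. He obtained polynomial upper bounds for all closed sets under a moment assumption, and he left open whether a variational method can also produce lower bounds.

We show that relative entropy gives the right answer for every law, once one takes into account that an empirical measure cannot send a mass smaller than $1/n$ anywhere. It is enough to take this into account on a very coarse grid.

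Equip $\R^d$ with the maximum norm $|\cdot|$. Let $\P_1$ be the set of probability measures on $\R^d$ with a finite mean, with the $1$-Wasserstein distance $\W$. Write $L_n(x)=\frac1n\sum_{i=1}^n\delta_{x_i}$ for the empirical measure, and let $H(\nu|\mu)=\int\log(d\nu/d\mu)\,d\nu$ if $\nu\ll\mu$ and $H(\nu|\mu)=\infty$ otherwise. Fix $\mu\in\P_1$. The typical error of the empirical measure is
\[
w_n=\int\W(L_n,\mu)\,d\mu^n ,
\]
and $w_n\to0$ by the law of large numbers.

The \emph{grid of mesh $s>0$} consists of the cubes $m+s(z+[-\frac12,\frac12)^d)$, $z\in\Z^d$, where $m$ is the mean of $\mu$. The central cube is called $Q_0$. A \emph{count vector} is a family $k=(k_Q)$ of nonnegative integers, indexed by the cubes, with sum $n$. We say that $\nu\in\P_1$ \emph{has counts $k$} if $n\nu(Q)=k_Q$ for all $Q$, and that $\nu$ is \emph{integral} if this holds for some $k$. For $A\subset\P_1$ define
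\begin{gather*}
I_k(A)=\inf\{nH(\nu|\mu):\nu\in A\text{ has counts }k\},\\
Z(A)=\sum_k\pi(k)\,e^{-I_k(A)},\qquad\text{where}\quad\pi(k)=\frac{n!}{n^n}\prod_Q\frac{k_Q^{k_Q}}{k_Q!}.
\end{gather*}
Here $\inf\emptyset=\infty$ and $0^0=1$. The Stirling factor $\pi(k)\le1$ does not depend on $\mu$. Our main result is the following.

\begin{theorem}\label{th:main}
For each $d\ge1$ and $\epsilon\in(0,1)$ there is a constant $K=K(d,\epsilon)$ with the following property. Let $\mu\in\P_1$, let $n\ge1$, and let the mesh satisfy $s\ge24d\,nw_n$. Then, for every Borel set $A\subset\P_1$,
\[
\mu^n(L_n\in A)\le(1+\epsilon)Z(A^+)\qquad\text{and}\qquad\mu^n(L_n\in A^+)\ge(1-\epsilon)Z(A),
\]
where
\[
A^+=\left\{\nu\in\P_1:\W(\nu,\nu')<\epsilon\W(\nu',\mu)+Ks/n\ \text{ for some }\nu'\in A\right\}.
\]
\end{theorem}

Nothing is assumed about $\mu$ beyond a finite mean, and $K$ does not depend on $\mu$ or $n$. To study deviations of size $r$ one may take $s$ as large as a small multiple of $nr$. Only boundedly many terms of $Z$ then matter, and the theorem takes a more familiar form. Write $A^t=\{\nu:\W(\nu,\nu')<t\text{ for some }\nu'\in A\}$ and
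\[
I(A)=\inf\{nH(\nu|\mu):\nu\in A\text{ is integral}\}.
\]

\begin{corollary}\label{co:single}
For each $d$ and $\epsilon\in(0,1)$ there is $\tau_0>0$, and for each $\tau\in(0,\tau_0]$ there is $C=C(d,\tau)$, with the following property. Let $\mu\in\P_1$, $n\ge1$ and $r>0$ satisfy $\tau r\ge24d\,w_n$, and use the mesh $s=\tau nr$. Then, for every Borel set $A\subset\{\nu:\W(\nu,\mu)\le r\}$,
\begin{equation}\label{eq:single}
\mu^n(L_n\in A)\le Ce^{-I(A^{\epsilon r})}\qquad\text{and}\qquad\mu^n(L_n\in A^{\epsilon r})\ge C^{-1}e^{-I(A)}.
\end{equation}
\end{corollary}

Two extreme cases explain the formula. Suppose first that $\mu$ is supported in $Q_0$. Then $Z(A)=\exp(-n\inf_AH(\cdot|\mu))$, and Theorem \ref{th:main} gives the classical bounds at finite $n$, in the whole range of moderate and large deviations. For convex $A$ this upper bound is Csisz\'ar's inequality \cite{csiszar}. For general $A$, the usual finite-sample versions have as a prefactor a covering number of the space of measures \cite{bgv,dembozeitouni}, while asymptotic moderate deviation principles are found in \cite{wu}.

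At the other extreme, let $k$ put one point in a cube $Q\ne Q_0$ and the others in $Q_0$. Its term in $Z(\P_1)$ is exactly $n\mu(Q)\mu(Q_0)^{n-1}$, the probability of one big jump into $Q$. In general, each term of $Z(A)$ is the probability of a pattern of big jumps, multiplied by the exponential cost of any further change of measure needed to reach $A$.

The lower bound on $s$ is needed, up to the constant. If $\mu$ is uniform on $[0,1]^3$, then $w_n$ is of order $n^{-1/3}$, and no $n$-point measure lies within $cn^{-1/3}$ of $\mu$, for some $c>0$ \cite{fournierguillin}. The second bound of Theorem \ref{th:main} thus fails for $A=\{\mu\}$ whenever $2\le s\le cn^{2/3}/K$.

\subsection{Non-exponential large deviations}\label{se:intro:heavy}

Under a moment assumption as in \cite{lacker}, the rate can be evaluated explicitly at every sublinear speed. Let $\mu$ have mean zero. For $\eta\in(0,\frac12]$ and $y\ne0$, define the cost of an outlier at $y$ by
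\[
c_\eta(y)=-\log\big(|y|\,\mu\{x:|x-y|\le\eta|y|\}\big).
\]
For $0\le l\le n$ and $y=(y_1,\dots,y_l)$, set $\mu_y=(1-\frac ln)\mu+\frac1n\sum_{j=1}^l\delta_{y_j}$. For $R>0$ let
\[
J_n(A)=\inf\Big\{\sum_{j=1}^lc_\eta(y_j):\ 0\le l\le n,\ |y_j|\ge R\text{ for all }j,\ \mu_y\in A\Big\}.
\]

\begin{theorem}\label{th:outliers}
Let $\mu$ have mean zero and $\int|x|^q\,d\mu<\infty$ for some $q>1$. Fix $\epsilon\in(0,1)$ and $r>0$. If $\eta$ is small enough, and then $R$ is large enough, there are $\kappa,C\in(0,\infty)$ such that the following holds for all large $n$. For every Borel set $A\subset\{\nu:\W(\nu,\mu)\le r\}$,
\begin{align*}
\mu^n(L_n\in A)&\le C\exp\big(-\min\{(1-\epsilon)J_n(A^\epsilon),\,\kappa n\}\big),\\
\mu^n(L_n\in A^\epsilon)&\ge C^{-1}\exp\big(-(1+\epsilon)J_n(A)\big).
\end{align*}
\end{theorem}

Thus an event of subexponential probability is caused by outliers whose costs add up. Their number need not be bounded, and the tail of $\mu$ may be polynomial in some directions, stretched exponential in others, and irregular in the rest. Markov's inequality gives
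\begin{equation}\label{eq:costlower}
c_\eta(y)\ge(q-1)\log|y|-O(1).
\end{equation}
This accounts for the exponent in the bound $\mu^n(L_n\in A)=O(n^{1-q})$ of \cite[Theorem 1.2]{lacker}.

Matching bounds for heavy tails have so far been proven mainly for sums and their sample paths, under assumptions on the shape of the tail. See \cite{hlms,rbz} for regular variation, \cite{bbrz,bklp} for Weibull tails, and \cite{borovkov,dds,nagaev} for the classical theory. For the distance $\W(L_n,\mu)$, polynomial upper bounds are given in \cite{dfm,fournierguillin,lacker}. We are not aware of an earlier theorem with matching bounds for general sets of empirical measures and general heavy tails.

\subsubsection{Polish spaces}
The setting of \cite{lacker} is a Polish space $E$ with a continuous function $\psi:E\to\R_+$. The space $\P_\psi(E)$ of laws with $\int\psi\,d\nu<\infty$ carries the topology of weak convergence together with convergence of $\int\psi\,d\nu$. Take a compatible metric $d_E\le1$ and a dense sequence $(e_i)_{i\ge2}$, and put
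\[
g_1=(1+\psi)/2,\qquad g_i=2^{-i}(1+\psi)\,d_E(\cdot,e_i)\quad\text{for }i\ge2.
\]
The metric $\sup_i|g_i(x)-g_i(y)|$ is compatible and grows like $\psi$. Its Wasserstein distance $\W_\psi$ therefore metrizes $\P_\psi(E)$ \cite[Theorem 7.12]{villani}.

\begin{corollary}\label{co:polish}
Let $\mu\in\P_\psi(E)$, $\epsilon\in(0,1)$ and $M>0$. There are an integer $D$ and constants $\lambda,C\in(0,\infty)$ with the following property. Call $\nu$ integral if its image under $(g_1,\dots,g_D)$ is integral for the grid of mesh $\lambda n$ associated with the image of $\mu$, and define $I$ accordingly. Then, for all large $n$ and every Borel set $A\subset\{\nu:\int\psi\,d\nu\le M\}$,
\[
\mu^n(L_n\in A)\le Ce^{-I(A^\epsilon)}\qquad\text{and}\qquad\mu^n(L_n\in A^\epsilon)\ge C^{-1}e^{-I(A)},
\]
where $A^\epsilon$ is the $\epsilon$-neighborhood of $A$ for $\W_\psi$.
\end{corollary}

\subsection{Cram\'er's theorem}\label{se:intro:cramer}

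For tails of real sums the answer is particularly simple, and a finite mean suffices. Let $S_n=X_1+\dots+X_n$, where the $X_i$ are i.i.d.\ copies of a real random variable $X$. For $x>0$ put $\overline F(x)=\PP(X\ge x)$ and
\[
c(x)=\max\Big\{1,\log\frac1{x\overline F(x)}\Big\},\qquad
J(x)=\inf\Big\{\sum_{j=1}^lc(x_j):\ l\ge1,\ x_j>0,\ \sum_{j=1}^lx_j=x\Big\}.
\]
That is, $J$ is the largest subadditive minorant of $c$.

\begin{theorem}\label{th:cramer}
Suppose $\E X=0$ and $\E e^{\lambda X}=\infty$ for every $\lambda>0$. Then $J(x)\to\infty$ and $J(x)/x\to0$ as $x\to\infty$. For $0<a'<a<a''$, as $n\to\infty$,
\[
(1-o(1))\,J(na')\le-\log\PP(S_n\ge na)\le(1+o(1))\,J(na''),
\]
uniformly for $a'$ and $a''$ in compact subsets of $(0,a)$ and $(a,\infty)$.
\end{theorem}

\begin{corollary}\label{co:attraction}
Under the same assumptions, the following are equivalent.
\begin{enumerate}
\item There are $b_n>0$ such that $-b_n^{-1}\log\PP(S_n\ge na)$ has a finite positive limit for every $a>0$.
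\item $J$ is regularly varying at infinity.
\end{enumerate}
In that case the index $\beta$ of $J$ lies in $[0,1]$, and with $b_n=J(n)$ the limit is $a^\beta$.
\end{corollary}

For Pareto or Weibull tails a single piece is asymptotically optimal in $J$, and we recover the principle of one big jump. For an example where it fails, let $x_1=2$ and $x_{j+1}=\exp(x_j^2)$. Let $\PP(X=x_j)=x_j^{-2}$, and put the remaining mass on one negative point so that $\E X=0$. For $a\in(0,1)$, the quantity $-\log\PP(S_n\ge na)$ is asymptotic to $\log n$ along $n=\lfloor x_j\rfloor$. Along $n=\lfloor x_j^2\rfloor$ it is asymptotic to $\frac a2\sqrt n\log n$, the cost of about $a\sqrt n$ jumps.

The closest result for arbitrary laws that we know of is due to Hahn and Klass \cite{hahnklass}, who determine the tail of a real sum up to a constant factor in the exponent. Logarithmic estimates in terms of tail indices or comparison scales appear in \cite{hunyrhinen,lehtomaa}.

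\subsection{The method}

As in the work of Csisz\'ar \cite{csiszar} and Dupuis and Ellis \cite{dupuisellis}, we condition the sample on the rare event and apply the chain rule for relative entropy. That approach needs a law of large numbers under the conditioned measure, which is exactly what heavy tails destroy. Our main new ingredient, Proposition \ref{pr:key}, shows that the law of large numbers is restored once the counts in the cubes are fixed. It holds uniformly over all configurations of points, with an error that is small relative to their distance from $\mu$.

To apply it we reveal a random subset of the sample. This device is borrowed from the pinning lemmas of \cite{montanari,raghavendratan}; see \cite{austin} for related decompositions in nonlinear large deviations. Separating big summands from small ones is classical \cite{nagaev}. Comparing a set with its enlargement follows the extended large deviation principles of \cite{borovkovmogulskii}.

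\subsection{Limitations and extensions}

Our bounds compare $A$ with $A^+$. They give exact asymptotics only where $Z$ is insensitive to this enlargement, and so they do not replace the precise results available for smooth light or Weibull tails. The constant $K$ produced by the proof is large and depends on $d$. A bounded set of sample means corresponds to an unbounded set of measures, in which large jumps may cancel. For this reason we do not claim an analogue of Theorem \ref{th:cramer} for vectors or for sample paths. Both seem worth pursuing.

\subsection{Outline of the paper}

Section \ref{se:lln} proves the uniform law of large numbers. Section \ref{se:main} deduces Theorem \ref{th:main} and Corollary \ref{co:single}. The results of Sections \ref{se:intro:heavy} and \ref{se:intro:cramer} are proven in Sections \ref{se:heavy} and \ref{se:cramer}, respectively.

\section{A law of large numbers for arbitrary configurations}\label{se:lln}

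In this section and the next we translate $\mu$ so that it has mean zero. For a finite signed measure $\gamma$ with a finite first moment, let
\[
\|\gamma\|=\sup\Big\{\int f\,d\gamma:\ f\text{ is $1$-Lipschitz},\ f(0)=0\Big\}.
\]
This is a seminorm with $\|\delta_0\|=0$, and $\W(\nu,\nu')=\|\nu-\nu'\|$ by Kantorovich duality. The supremum may be restricted to a countable family, so Jensen's inequality applies to random measures. Recall also that $n\W(L_n(x),L_n(y))$ is the minimum of $\sum_i|x_i-y_i|$ over all relabelings of $x$.

Let $\sigma_1,\sigma_2,\dots$ be independent uniform signs, independent of all other random variables. For $x\in(\R^d)^n$ define
\[
\cR(x)=\E\Big\|\sum_{i=1}^n\sigma_i\delta_{x_i}\Big\|.
\]
We use three standard facts \cite[Chapters 4 and 6]{ledouxtalagrand}. First, deleting terms from a sum with random signs does not increase its expected norm. In particular $\cR(x)\ge\max_i|x_i|$. Second, for independent integrable $Z_i$,
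\begin{equation}\label{eq:symm}
\tfrac12\E\Big\|\sum_i\sigma_i(Z_i-\E Z_i)\Big\|\le\E\Big\|\sum_i(Z_i-\E Z_i)\Big\|\le2\,\E\Big\|\sum_i\sigma_iZ_i\Big\|.
\end{equation}
Third, Khintchine's inequality states that $\E|\sum_i\sigma_ia_i|\ge(\frac12\sum_ia_i^2)^{1/2}$ for real $a_i$, with the constant of \cite{szarek}.

\subsection{Covering numbers}

The first lemma bounds the covering numbers of a configuration at all scales simultaneously. Treating each scale separately would lose a logarithm. We write $B(z,t)$ and $\overline B(z,t)$ for open and closed balls.

\begin{lemma}\label{le:covering}
Let $x\in(\R^d)^n$, and let $N(u)$ be the least number of closed balls of radius $u$ that cover $\{0,x_1,\dots,x_n\}$. Then
\[
\int_0^\infty(N(u)-1)\,du\le3000\,\cR(x).
\]
\end{lemma}

\begin{proof}
Give each $x_i$ mass one, and give the origin infinite mass. For an integer $m\ge1$, let $\rho_m(z)$ be the least radius of a closed ball centered at $z$ with mass at least $m$. Then $\rho_m(z)\le|z|$, and $B(z,\rho_m(z))$ has mass less than $m$.

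\textbf{Step 1:} Suppose that finitely many balls $B(z,2a_z)$, $z\in F$, are disjoint and avoid the origin, and that each $\overline B(z,a_z)$ has mass at least $m$. We claim that
\begin{equation}\label{eq:bumps}
\sum_{z\in F}a_z\le\sqrt{2/m}\;\cR(x).
\end{equation}
The functions $\varphi_z=(2a_z-|\cdot-z|)^+$ are nonzero on disjoint sets, so every sum $\sum_z\pm\varphi_z$ is $1$-Lipschitz and vanishes at the origin. Choosing the signs optimally and using Khintchine's inequality,
\[
\cR(x)\ge\sum_{z\in F}\E\Big|\sum_i\sigma_i\varphi_z(x_i)\Big|\ge\sum_{z\in F}a_z\sqrt{m/2}.
\]

\textbf{Step 2:} Go through the distinct points $z$ of $\{x_1,\dots,x_n\}$ in increasing order of $\rho_m(z)$. Keep $z$ if $\overline B(z,2\rho_m(z))$ avoids the origin and the corresponding balls of all points kept earlier. Let $S_m$ be the set of points kept. Then
\begin{equation}\label{eq:vitali}
\operatorname{dist}(x_i,S_m\cup\{0\})\le4\rho_m(x_i)\quad\text{for every }i.
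\end{equation}
Note that $S_1\cup\{0\}$ contains every $x_i$, and that $S_m$ is empty for $m>n$. We claim that
\begin{equation}\label{eq:clusters}
\sum_{z\in S_m}\rho_{16m}(z)\le128\sqrt{2/m}\;\cR(x).
\end{equation}
Write $R_z=\rho_{16m}(z)$. By \eqref{eq:bumps} with $a_z=\rho_m(z)$, the points $z\in S_m$ with $R_z\le8\rho_m(z)$ contribute at most $8\sqrt{2/m}\,\cR(x)$.

Go through the remaining points of $S_m$ in decreasing order of $R_z$, and put $z$ in $F$ if $B(z,R_z/4)$ is disjoint from the corresponding balls already chosen. By \eqref{eq:bumps} with $a_z=R_z/8$, we have $\sum_{z\in F}R_z\le8\sqrt{2/m}\,\cR(x)$. Each remaining point $z$ can be assigned to some $z'\in F$ with $R_z\le R_{z'}$ and $|z-z'|<R_{z'}/2$. Then $\overline B(z,\rho_m(z))\subset B(z',R_{z'})$. The balls on the left are disjoint and have mass at least $m$, while the ball on the right has mass less than $16m$. So at most $15$ points are assigned to each $z'$, and \eqref{eq:clusters} follows.

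\textbf{Step 3:} Fix $u>0$, and start from any $z_0\in S_1$. Given $z_t\in S_{16^t}$, stop if $\rho_{16^{t+1}}(z_t)>2^{-t}u/8$. Otherwise use \eqref{eq:vitali} to move to a point $z_{t+1}\in S_{16^{t+1}}\cup\{0\}$ at distance at most $2^{-t}u/2$, and stop if this point is the origin. The procedure terminates, and the total distance traveled is at most $u$. Hence
\[
N(u)-1\le\sum_{t\ge0}\#\{z\in S_{16^t}:\rho_{16^{t+1}}(z)>2^{-t}u/8\}.
\]
Integrating in $u$ and using \eqref{eq:clusters} gives the bound $\sum_{t\ge0}8\cdot2^t\cdot128\sqrt2\cdot4^{-t}\,\cR(x)\le3000\,\cR(x)$.
\end{proof}

\subsection{Cancellation among displacements}

If each point $x_i$ is moved to $y_i$, then $\cR$ changes by at most $\sum_i|x_i-y_i|$. The next lemma shows that this Lipschitz constant can be made arbitrarily small, at an affordable additive cost. Here the dimension enters.

\begin{lemma}\label{le:dipoles}
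For each $\eta>0$ there is $K_1=K_1(d,\eta)$ such that, if $x,y\in(\R^d)^n$ and $|x_i-y_i|\le D$ for all $i$, then
\[
\E\Big\|\sum_i\sigma_i(\delta_{y_i}-\delta_{x_i})\Big\|\le\eta\sum_i|x_i-y_i|+K_1(\cR(x)+D).
\]
\end{lemma}

\begin{proof}
Put $b_i=|x_i-y_i|$, and discard the indices with $b_i=0$. Fix an integer $M\ge18/\eta$, and let $u_j=2^{-j}D$ for $j\ge0$. The pairs $(x_i,y_i)$ with $u_j/2<b_i\le u_j$ lie in $N(u_j)$ cubes of side $4u_j$ in $\R^{2d}$. Subdividing these cubes, we split the indices into at most $M^{2d}N(u_j)$ groups, such that within a group the $x_i$ are within $4u_j/M$ of each other, and so are the $y_i$.

Replace each $\delta_{y_i}-\delta_{x_i}$ by that of a fixed member of its group. The error has norm at most $8u_j/M\le16b_i/M$. After the replacement, a group of size $g$ contributes at most
\[
u_j\sqrt g\le u_jg/M+Mu_j,
\]
and $u_jg$ is at most twice the sum of the $b_i$ in the group. The left-hand side of the lemma is therefore at most
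\[
\frac{18}M\sum_ib_i+M^{2d+1}\sum_{j\ge0}u_jN(u_j).
\]
Since $N$ is nonincreasing, $\sum_ju_jN(u_j)\le2D+2\int_0^\infty(N(u)-1)\,du$. Now apply Lemma \ref{le:covering}.
\end{proof}

\subsection{The main estimate}

From now until the end of Section \ref{se:main}, we assume $s\ge24d\,nw_n$. This assumption is used only through the following lemma.

\begin{lemma}\label{le:reference}
There is $x\in(\R^d)^n$ with $\cR(x)+n\W(L_n(x),\mu)\le s/4$. Moreover $\mu(Q_0)\ge3/4$, and for every $\nu\in\P_1$,
\begin{equation}\label{eq:tail}
\int(|z|-s/4)^+\,\nu(dz)\le\W(\nu,\mu)+\frac s{4n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X\sim\mu^n$, and write $X_i^{(l)}$ for the $l$th coordinate of $X_i$. By \eqref{eq:symm} and the inequalities of Khintchine and Cauchy--Schwarz,
\[
nw_n\ge\E\Big|\sum_iX_i^{(l)}\Big|\ge\frac1{2\sqrt2}\,\E\Big(\sum_i|X_i^{(l)}|^2\Big)^{1/2}\ge\frac{\sqrt n}3\,\E|X_1^{(l)}|.
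\]
Thus $\sqrt n\int|z|\,d\mu\le3d\,nw_n\le s/8$, which gives $\mu(Q_0^c)\le1/4$. Writing $\delta_{X_i}=(\delta_{X_i}-\mu)+\mu$ and using \eqref{eq:symm} again, we get $\E\cR(X)\le2nw_n+\sqrt n\int|z|\,d\mu$. Hence
\[
\E\big[\cR(X)+n\W(L_n(X),\mu)\big]\le6d\,nw_n\le s/4,
\]
and $x$ exists. All its points satisfy $|x_i|\le s/4$. The left side of \eqref{eq:tail} is thus at most $\W(\nu,L_n(x))$, and the triangle inequality finishes the proof.
\end{proof}

Let $[z]$ denote the center of the cube containing $z$. For $y\in(\R^d)^n$ define
\[
\cR_s(y)=\E\Big\|\sum_i\sigma_i(\delta_{y_i}-\delta_{[y_i]})\Big\|\le ns.
\]
This measures the fluctuations that remain when the cube of each point is known.

\begin{proposition}\label{pr:key}
For each $\eta>0$ there is $K_2=K_2(d,\eta)$ such that
\[
\cR_s(y)\le\eta\,n\W(L_n(y),\mu)+K_2s\qquad\text{for every }y\in(\R^d)^n.
\]
\end{proposition}

\begin{proof}
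Take $x$ from Lemma \ref{le:reference}, relabeled so that the distances $b_i=|x_i-y_i|$ satisfy $\sum_ib_i\le n\W(L_n(y),\mu)+s/4$. The indices with $b_i>s/\eta$ contribute at most $\frac\eta2\sum_ib_i$, because $|y_i-[y_i]|\le s/2$. For the other indices write
\[
\delta_{y_i}-\delta_{[y_i]}=(\delta_{y_i}-\delta_{x_i})-(\delta_{[y_i]}-\delta_{x_i}).
\]
We use Lemma \ref{le:dipoles} with $\eta/8$ in place of $\eta$ and $D=3s/\eta$. It applies to any subset of the indices, by leaving the other points in place.

The terms $\delta_{y_i}-\delta_{x_i}$ contribute at most $\frac\eta8\sum_ib_i+K_1(s/4+D)$. The terms $\delta_{[y_i]}-\delta_{x_i}$ with $[y_i]=0$ contribute at most $\cR(x)\le s/4$. If $[y_i]\ne0$, then $|y_i|\ge s/2$, so $b_i\ge s/4$ and $|[y_i]-x_i|\le b_i+s/2\le3b_i$. These terms contribute at most $\frac{3\eta}8\sum_ib_i+K_1(s/4+D)$. Adding the four bounds proves the claim.
\end{proof}

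We will use the proposition in the following form.

\begin{corollary}\label{co:lln}
For each $\theta\in(0,1)$ there is $K_3=K_3(d,\theta)\ge1$ such that the following hold for all $r\ge K_3s/n$.
\begin{enumerate}
\item[(i)] If $\W(L_n(y),\mu)\le r$, then $\cR_s(y)\le\theta nr$.
\item[(ii)] Let $Y_1,\dots,Y_n$ be independent, and suppose the law $\lambda_i$ of each $Y_i$ is concentrated on a single cube. If $\overline\lambda=\frac1n\sum_i\lambda_i$ satisfies $\W(\overline\lambda,\mu)\le r$, then
\[
\E\cR_s(Y)\le\theta nr\qquad\text{and}\qquad\E\W(L_n(Y),\overline\lambda)\le2\theta r.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\eta=\theta/4$ and $K_3=\max\{1,4K_2/\theta\}$. Then (i) is immediate. In (ii) the points $[Y_i]$ are deterministic, so \eqref{eq:symm} gives $n\E\W(L_n(Y),\overline\lambda)\le2\E\cR_s(Y)$. By Proposition \ref{pr:key},
\[
\E\cR_s(Y)\le\eta nr+2\eta\,\E\cR_s(Y)+K_2s.
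\]
Rearranging gives $\E\cR_s(Y)\le2\eta nr+2K_2s\le\theta nr$.
\end{proof}

\section{Matching upper and lower bounds}\label{se:main}

\subsection{Conditioning on the counts}

Let
\[
p(k)=n!\prod_Q\frac{\mu(Q)^{k_Q}}{k_Q!}
\]
be the probability under $\mu^n$ that $L_n$ has counts $k$. If $p(k)=0$, then $I_k\equiv\infty$, so we consider only count vectors with $p(k)>0$. For such $k$, list cubes $Q(1),\dots,Q(n)$ in which each $Q$ appears $k_Q$ times. Writing $\nu_Q=\nu(\cdot\,|\,Q)$, define
\[
P_k=\bigotimes_{i=1}^n\mu_{Q(i)},\qquad\mu^{(k)}=\frac1n\sum_{i=1}^n\mu_{Q(i)}.
\]
The conditional law of $L_n$ under $\mu^n$, given that it has counts $k$, is its law under $P_k$.

For $\nu$ with counts $k$, let $G(\nu)=\sum_Qk_QH(\nu_Q|\mu_Q)$. Let $G_k(A)$ be the infimum of $G$ over the measures in $A$ with counts $k$. The chain rule gives
\[
nH(\nu|\mu)=\sum_Qk_Q\log\frac{k_Q}{n\mu(Q)}+G(\nu),
\]
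and therefore
\begin{equation}\label{eq:decomp}
Z(A)=\sum_kp(k)e^{-G_k(A)},\qquad\text{while}\qquad\mu^n(L_n\in A)=\sum_kp(k)P_k(L_n\in A).
\end{equation}
On the measures with counts $k$, the function $G$ is convex and vanishes at $\mu^{(k)}$. If each $\lambda_i$ is concentrated on $Q(i)$, then convexity also gives $G(\frac1n\sum_i\lambda_i)\le\sum_iH(\lambda_i|\mu_{Q(i)})$.

\begin{lemma}\label{le:center}
If $\nu$ has counts $k$, then $\W(\mu^{(k)},\mu)\le9(\W(\nu,\mu)+s/n)$.
\end{lemma}

\begin{proof}
Let $t=\W(\nu,\mu)+s/n$, and write
\[
\mu^{(k)}-\mu=\sum_{Q\ne Q_0}\nu(Q)\mu_Q-1_{Q_0^c}\,\mu+\big(\mu(Q_0^c)-\nu(Q_0^c)\big)\mu_{Q_0}.
\]
For $Q\ne Q_0$ we have $\sup_Q|z|\le6\inf_Q(|z|-s/4)$, so the first term has norm at most $6t$ by \eqref{eq:tail}. Off $Q_0$ we have $|z|\le2(|z|-s/4)$, so the second has norm at most $t$. By \eqref{eq:tail} again, $\mu(Q_0^c)$ and $\nu(Q_0^c)$ are both at most $4t/s$. Since $\|\mu_{Q_0}\|\le s/2$, the third term has norm at most $2t$.
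\end{proof}

The next proposition is Sanov's theorem for $P_k$ at a single scale $r$. Let $h(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$.

\begin{proposition}\label{pr:conditional}
Let $0<\beta<1/4$ and $0<\theta\le\beta^4/100$. Suppose $r\ge K_3(d,\theta)s/n$ and $\W(\mu^{(k)},\mu)\le r$.
\begin{enumerate}
\item[(a)] Let $B\subset\{\nu:\W(\nu,\mu)\le r\}$ be Borel, with $P_k(L_n\in B)=e^{-\ell}>0$. Then there are $\nu'\in B$ and $\nu$, both with counts $k$, such that $\W(\nu,\nu')\le5\beta r$ and $G(\nu)\le(1-\beta)\ell$.
\item[(b)] If $\nu$ has counts $k$ and $\W(\nu,\mu)\le r$, then
\[
P_k\big(\W(L_n,\nu)\le3\beta r\big)\ge\exp\big(-G(\nu)-h(\beta)/(1-\beta)\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (a) in three steps, and then (b).

\textbf{Step 1:} Let $Y$ have law $P_k(\cdot\,|\,L_n\in B)$, whose entropy relative to $P_k$ is $\ell$. Let $\xi_1,\dots,\xi_n$ be i.i.d.\ Bernoulli variables with mean $\alpha=\sqrt\theta$, independent of $Y$. Put $S=\{i:\xi_i=1\}$, and let $\G$ be the $\sigma$-field generated by $S$ and $(Y_i)_{i\in S}$. For $i\notin S$ let $\lambda_i$ be the conditional law of $Y_i$ given $\G$. For $i\in S$ let $\lambda_i=\mu_{Q(i)}$. The random measure $\overline\lambda=\frac1n\sum_i\lambda_i$ has counts $k$.

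Given $S$, the chain rule bounds by $\ell$ the expected entropy of the conditional law of $(Y_i)_{i\notin S}$ relative to $\bigotimes_{i\notin S}\mu_{Q(i)}$. Entropy relative to a product measure is at least the sum of the entropies of the marginals. Hence
\begin{equation}\label{eq:entropy}
\E G(\overline\lambda)\le\E\sum_iH(\lambda_i|\mu_{Q(i)})\le\ell.
\end{equation}

\textbf{Step 2:} We show that $\overline\lambda$ is close to $L_n(Y)$. Define
\[
Z_i=\delta_{Y_i}-\mu_{Q(i)},\qquad T=\sum_iZ_i,\qquad T_S=\sum_{i\in S}Z_i,\qquad U=T_S-\alpha T=\sum_i(\xi_i-\alpha)Z_i.
\]
Since $T=n(L_n(Y)-\mu^{(k)})$, we have $\|T\|\le2nr$. Let $\xi'$ be an independent copy of $\xi$. The variables $\xi_i-\xi_i'$ have the same joint law as $\sigma_i|\xi_i-\xi_i'|$. With $X\sim P_k$, Jensen's inequality and both parts of Corollary \ref{co:lln} give
\[
\E\|U\|\le\E\Big\|\sum_i(\xi_i-\xi_i')Z_i\Big\|\le\E\Big\|\sum_i\sigma_iZ_i\Big\|\le\E\cR_s(Y)+\E\cR_s(X)\le2\theta nr.
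\]
Now $T_S$ is $\G$-measurable, $n(\overline\lambda-\mu^{(k)})=\E[T|\G]-T_S$, and $T=(T_S-U)/\alpha$. Therefore
\[
n(L_n(Y)-\overline\lambda)=T-\E[T|\G]+T_S=-\frac{U-\E[U|\G]}\alpha+U+\alpha T.
\]
It follows that
\begin{equation}\label{eq:close}
\E\W(L_n(Y),\overline\lambda)\le6\theta r/\alpha+2\alpha r=8\sqrt\theta\,r<\beta^2r.
\end{equation}

\textbf{Step 3:} By \eqref{eq:entropy}, the event $G(\overline\lambda)>\ell/(1-\beta)$ has probability at most $1-\beta$. By \eqref{eq:close}, the event $\W(L_n(Y),\overline\lambda)>\beta r$ has probability less than $\beta$. Fix an outcome in neither event with $\nu'=L_n(Y)\in B$, and let $\nu=(1-2\beta)\overline\lambda+2\beta\mu^{(k)}$. Then
\[
G(\nu)\le\frac{1-2\beta}{1-\beta}\,\ell\le(1-\beta)\ell,\qquad\W(\nu,\nu')\le\beta r+2\beta\cdot2r.
\]
This proves (a).

\textbf{Proof of (b):} Assume $G(\nu)<\infty$. Let $\lambda_i=(1-\beta)\nu_{Q(i)}+\beta\mu_{Q(i)}$ and $\Lambda=\bigotimes_i\lambda_i$. Then $H(\Lambda|P_k)\le(1-\beta)G(\nu)$. The average $\overline\lambda=(1-\beta)\nu+\beta\mu^{(k)}$ is within $r$ of $\mu$ and within $2\beta r$ of $\nu$. By Corollary \ref{co:lln}(ii) and Markov's inequality, the event $F=\{\W(L_n,\nu)\le3\beta r\}$ has $\Lambda(F)\ge1-2\theta/\beta\ge1-\beta$. The data processing inequality for the partition $\{F,F^c\}$ yields
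\[
H(\Lambda|P_k)\ge(1-\beta)\log\frac1{P_k(F)}-h(\beta),
\]
and (b) follows.
\end{proof}

\subsection*{Proof of Theorem \ref{th:main}}

Choose $\beta\in(0,\epsilon/90)$ with $h(\beta)/(1-\beta)\le\epsilon$. Then choose $\theta\in(0,\beta^4/100]$ with $(4\theta)^\beta\le\epsilon(2^\beta-1)$. Let $K=K_3(d,\theta)$ and $g(\nu)=\W(\nu,\mu)+Ks/n$. If $\nu'\in A$ and $\W(\nu,\nu')<\epsilon g(\nu')$, then $\nu\in A^+$. By \eqref{eq:decomp}, it suffices to prove for each $k$ that
\[
P_k(L_n\in A^+)\ge(1-\epsilon)e^{-G_k(A)}\qquad\text{and}\qquad P_k(L_n\in A)\le(1+\epsilon)e^{-G_k(A^+)}.
\]

\textbf{Lower bound:} Let $\nu\in A$ have counts $k$. By Lemma \ref{le:center}, Proposition \ref{pr:conditional}(b) applies with $r=9g(\nu)$. Since $27\beta<\epsilon$, it gives $P_k(L_n\in A^+)\ge e^{-\epsilon}e^{-G(\nu)}$. Take the supremum over $\nu$.

\textbf{Upper bound:} Let $r_0=\max\{\W(\mu^{(k)},\mu),Ks/n\}$. Split $A$ into the sets
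\[
B_0=\{\nu\in A:\W(\nu,\mu)\le2r_0\},\qquad B_j=\{\nu\in A:2^jr_0<\W(\nu,\mu)\le2^{j+1}r_0\},\quad j\ge1,
\]
and put $q_j=P_k(L_n\in B_j)$. When $q_j>0$, apply Proposition \ref{pr:conditional}(a) to $B_j$ with $r=2^{j+1}r_0$. Every $\nu'\in B_j$ with counts $k$ satisfies $r\le18g(\nu')$. For $j=0$ this follows from Lemma \ref{le:center}, and for $j\ge1$ from the definition of $B_j$. As $90\beta<\epsilon$, the measure $\nu$ given by the proposition belongs to $A^+$. Thus
\[
q_j^{1-\beta}\le e^{-G_k(A^+)}\qquad\text{for all }j\ge0.
\]
For $j\ge1$, the event $L_n\in B_j$ implies $\W(L_n,\mu^{(k)})>2^{j-1}r_0$. Corollary \ref{co:lln}(ii) with $r=r_0$ and Markov's inequality give $q_j\le4\theta\,2^{-j}$. Consequently
\[
P_k(L_n\in A)=\sum_{j\ge0}q_j^{1-\beta}q_j^\beta\le e^{-G_k(A^+)}\Big(1+\frac{(4\theta)^\beta}{2^\beta-1}\Big)\le(1+\epsilon)e^{-G_k(A^+)}.
\]
\hfill\qedsymbol

\subsection*{Proof of Corollary \ref{co:single}}

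Apply Theorem \ref{th:main} with $\epsilon/2$ in place of $\epsilon$, and let $\tau_0=\epsilon/(2K)$. Then $A^+\subset A^{\epsilon r}\subset\{\nu:\W(\nu,\mu)\le2r\}$.

Suppose $\nu$ has counts $k$ and $\W(\nu,\mu)\le2r$. By \eqref{eq:tail}, $n\int(|z|-s/4)^+d\nu\le3nr$. Hence $m=n-k_{Q_0}$ is at most $12/\tau$, and every cube with $k_Q>0$ lies in $\overline B(0,5nr)$. The number of such count vectors is bounded in terms of $d$ and $\tau$. For each of them, $\pi(k)\le1$ because $\pi(k)$ is a multinomial probability. Since $j^j\ge j!$, we also have
\[
\pi(k)\ge\Big(1-\frac mn\Big)^{n-m}\prod_{i=0}^{m-1}\Big(1-\frac in\Big)\ge e^{-m}\,\frac{m!}{m^m}\ge e^{-24/\tau}.
\]
So $Z(B)$ and $e^{-I(B)}$ agree up to a factor depending only on $d$ and $\tau$, for $B=A$ and for $B=A^{\epsilon r}$. \hfill\qedsymbol

\section{Non-exponential large deviations}\label{se:heavy}

\subsection*{Proof of Theorem \ref{th:outliers}}

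Let $r_1=r+1$ and $M=r_1+\int|x|\,d\mu$. Every measure within distance $r_1$ of $\mu$ has first absolute moment at most $M$. We use Corollary \ref{co:single} with radius $r_1$, with $\epsilon/(2r_1)$ in place of $\epsilon$, and with mesh $s=\tau nr_1$. It applies for large $n$ because $w_n\to0$. The parameters are chosen in the order $\eta,\tau,R,\kappa$, and then $n$ is taken large. By \eqref{eq:costlower}, $c_\eta(y)$ is as large as we wish for $|y|\ge R$.

\textbf{Lower bound:} Let $y=(y_1,\dots,y_l)$ be admissible in the definition of $J_n(A)$, with finite cost. Then $\sum_j|y_j|\le nM$. Each ball $\overline B(y_j,\eta|y_j|)$ therefore meets at most $N$ cubes, where $N$ does not depend on $n$ or $y$. Let $B_j$ be its intersection of largest $\mu$-measure with a cube. The measure
\[
\nu=\Big(1-\frac ln\Big)\mu_{Q_0}+\frac1n\sum_{j=1}^l\mu(\cdot\,|\,B_j)
\]
is integral. Moreover $\W(\nu,\mu_y)\le\W(\mu_{Q_0},\mu)+\eta M\le\epsilon/2$ for small $\eta$ and large $n$.

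To estimate its entropy, take $R\ge M$ and put $p_j=M/|y_j|$ and $v_j=|y_j|/(nM)$. Then $\sum_jv_j\le1$, and
\[
\nu=\Big(1-\sum_jv_j\Big)\mu_{Q_0}+\sum_jv_j\lambda_j,\qquad\text{where}\quad\lambda_j=(1-p_j)\mu_{Q_0}+p_j\,\mu(\cdot\,|\,B_j).
\]
The density of $\lambda_j$ with respect to $\mu$ is at most $(1+p_j1_{B_j}/\mu(B_j))/\mu(Q_0)$, and $\lambda_j(B_j)\le p_j+2\mu(B_j)$. Hence
\[
H(\lambda_j|\mu)\le\log\frac1{\mu(Q_0)}+p_j\log\Big(1+\frac{p_j}{\mu(B_j)}\Big)+2p_j.
\]
Lemma \ref{le:reference} gives $\mu(Q_0^c)\le\min\{1/4,1/n\}$, so $n\log(1/\mu(Q_0))\le2$. Since $nv_jp_j=1$, convexity yields, for large $R$,
\[
nH(\nu|\mu)\le2+\sum_j\Big(2+\log\big(1+MNe^{c_\eta(y_j)}\big)\Big)\le2+(1+\epsilon)\sum_jc_\eta(y_j).
\]
Apply the second bound of \eqref{eq:single} to the set $\{\nu\}$, and optimize over $y$.

\textbf{Upper bound:} By the first bound of \eqref{eq:single}, it suffices to prove the following. If $\nu$ is integral, $\W(\nu,\mu)\le r_1$ and $H(\nu|\mu)\le\kappa$, then there is $y=(y_1,\dots,y_l)$ with $l\le n$ and $|y_j|\ge R$ such that
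\begin{equation}\label{eq:goal}
(1-\epsilon)\sum_jc_\eta(y_j)\le nH(\nu|\mu)\qquad\text{and}\qquad\W(\mu_y,\nu)\le\epsilon/2.
\end{equation}

We partition $\{|x|>R\}$ into cells $D$, each with a marked point $y_D\in D$ such that $D\subset\overline B(y_D,\eta|y_D|)$. The \emph{outer} cells are the cubes of the grid contained in $\{|x|\ge s/\eta\}$. The rest of the region lies in $\{R<|x|\le2s/\eta\}$. We divide it into \emph{inner} cells, using a number depending only on $d$ and $\eta$ in each shell $\{2^i<|x|\le2^{i+1}\}$.

Put $t_D=|y_D|$ and $\gamma=\epsilon(q-1)/2$. Call $D$ \emph{heavy} if $\nu(D)\ge t_D^{-1-\gamma}$. Let $l_D=\lfloor n\nu(D)\rfloor$ for heavy cells and $l_D=0$ otherwise, and let $y$ consist of $l_D$ copies of each $y_D$. An outer cell with $\nu(D)>0$ has $\nu(D)\ge1/n$ and $t_D\ge\tau nr_1/\eta$, so it is heavy for large $n$. Thus $l_D=n\nu(D)$ for every outer cell.

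For a heavy cell and large $R$, \eqref{eq:costlower} gives
\[
\log\frac{\nu(D)}{\mu(D)}-1\ge c_\eta(y_D)-\gamma\log t_D-1\ge(1-\epsilon)c_\eta(y_D).
\]
The quantity $a\log(a/b)-a+b$ is nonnegative for $a,b\ge0$. The data processing inequality therefore gives
\[
H(\nu|\mu)\ge\sum_{D\text{ heavy}}\nu(D)\Big(\log\frac{\nu(D)}{\mu(D)}-1\Big),
\]
and the first part of \eqref{eq:goal} follows.

For the second part, write
\[
\mu_y-\nu=1_{\{|x|\le R\}}(\mu-\nu)+1_{\{|x|>R\}}\mu-\frac ln\mu+\sum_D\Big(\frac{l_D}n\delta_{y_D}-1_D\nu\Big).
\]
By Pinsker's inequality the first term has norm at most $R\sqrt{2\kappa}$. The next two have total norm at most $\int_{|x|>R}|x|\,d\mu+M^2/R$, since $l/n\le\nu(|x|>R)\le M/R$. The last has norm at most
\[
\sum_D\eta\,t_D\,\nu(D)+\sum_{D\text{ inner}}\big(t_D^{-\gamma}+t_D/n\big)\le2\eta M+C'(R^{-\gamma}+\tau r_1),
\]
where $C'$ depends only on $d$, $\eta$ and $\gamma$. With the parameters chosen in the stated order, the total is at most $\epsilon/2$. \hfill\qedsymbol

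\subsection*{Proof of Corollary \ref{co:polish}}

We may assume $\int\psi\,d\mu\le M$. Choose $D$ with $2^{-D}(2M+3)\le\epsilon/2$. Let $\Phi=(g_1,\dots,g_D)$, and write $\Phi\nu$ for the image of $\nu$. Any coupling of $\Phi\nu$ and $\Phi\nu'$ lifts to a coupling of $\nu$ and $\nu'$, so
\[
\W_\psi(\nu,\nu')\le\W(\Phi\nu,\Phi\nu')+2^{-D}\int(1+\psi)\,d(\nu+\nu').
\]
Suppose $\nu\in A$ and $\W(\Phi\nu,\Phi\nu')<\epsilon/2$. Looking at the first coordinate gives $\int\psi\,d\nu'\le M+1$, and hence $\nu'\in A^\epsilon$.

The images of the measures in $A$ lie within $r=1+M$ of $\Phi\mu$. Apply Corollary \ref{co:single} to $\Phi\mu$ with this radius and with $\epsilon/(2r)$ in place of $\epsilon$, so that $\lambda=\tau r$. For the lower bound, use the sets $\{\Phi\nu\}$ with $\nu\in A$ integral, together with $H(\Phi\nu|\Phi\mu)\le H(\nu|\mu)$. For the upper bound, use the closure of $\{\Phi\nu:\nu\in A\}$. Every $\widetilde\nu\ll\Phi\mu$ is the image of the measure with density $(d\widetilde\nu/d\Phi\mu)\circ\Phi$ with respect to $\mu$, and this measure has the same relative entropy. \hfill\qedsymbol

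\section{Sums of real random variables}\label{se:cramer}

The function $J$ has the same structure as $J_n$ above. For half-lines, monotonicity permits a direct proof that needs no moment beyond the first.

\subsection*{Proof of Theorem \ref{th:cramer}}

Since $\E|X|<\infty$, we have $c(x)\to\infty$ as $x\to\infty$. In particular $x\overline F(x)=e^{-c(x)}$ for large $x$. A decomposition of a large $x$ has either many pieces or one large piece, so $J(x)\to\infty$. Monotonicity of $\overline F$ gives
\begin{equation}\label{eq:scaling}
c(\lambda x)\le c(x)+\log(1/\lambda)\qquad\text{for }\lambda\in(0,1].
\end{equation}
The absence of exponential moments gives $\liminf_{x\to\infty}c(x)/x=0$. Splitting $x\ge x_0$ into $\lceil x/x_0\rceil$ equal pieces shows that $J(x)\le\lceil x/x_0\rceil(c(x_0)+\log2)$. Hence $J(x)/x\to0$.

Below, $\epsilon>0$ is small and $R$ is a large constant. All choices can be made uniformly for $a'$ and $a''$ in compact sets.

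\textbf{Lower bound on the probability:} Take a decomposition $na''=\sum_jx_j$ with $\sum_jc(x_j)\le J(na'')+1$. It has $o(n)$ pieces, so the pieces smaller than $R$ have total length $o(n)$. Discard them.

Fix $\lambda>0$ with $\lambda\le\min\{1/4,\,1/(2a''),\,\epsilon/(4\E|X|)\}$, and take $R\ge2/\lambda$. Assign to the remaining pieces disjoint blocks of $n_j=\lfloor\lambda x_j\rfloor$ indices. These use at most $n/2$ indices in all. Let $F_j$ be the event that exactly one summand of block $j$ is at least $x_j$, and that the other summands of the block have sum at least $-\epsilon x_j$. By a union bound and Markov's inequality, for large $R$,
\[
\PP(F_j)\ge n_j\overline F(x_j)\Big(1-\lambda x_j\overline F(x_j)-\frac{\lambda\E|X|}\epsilon\Big)\ge\frac\lambda4e^{-c(x_j)}\ge e^{-(1+\epsilon)c(x_j)}.
\]
For large $n$, the unassigned summands have sum at least $-\epsilon n$ with probability at least $1/2$. If this event and all the $F_j$ occur, then $S_n\ge(1-\epsilon)(na''-o(n))-\epsilon n\ge na$, provided $\epsilon$ is small. By independence,
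\[
\PP(S_n\ge na)\ge\tfrac12\exp\big(-(1+\epsilon)(J(na'')+1)\big).
\]

\textbf{Upper bound on the probability:} Choose $\epsilon$ and $\tau$, with $1/\tau$ an integer, such that $\tau\le a'$ and $2\epsilon+\tau(1+a')\le a-a'$. Call $X_i$ \emph{small} if $X_i<R$, \emph{medium} if $R\le X_i<\tau n$, and \emph{big} if $X_i\ge\tau n$.

\textbf{Step 1:} The variable $X1_{\{X<R\}}$ is bounded above and has nonpositive mean. By Chernoff's bound, the small summands have sum at least $\epsilon n$ with probability at most $e^{-\kappa n}$, for some $\kappa>0$. This is negligible because $J(na')=o(n)$.

\textbf{Step 2:} Let $\theta_n=\inf_{R\le x\le\tau n}c(x)/x$, which is positive and tends to zero. Put $\theta=(1-\epsilon)\theta_n$ and $Y=X1_{\{R\le X<\tau n\}}$. Split the integral $\E[e^{\theta Y}-1]=\int_0^\infty\theta e^{\theta x}\PP(Y>x)\,dx$ at $x=M/\theta$, and use $\overline F(x)\le e^{-\theta_nx}/x$ on $[R,\tau n]$. For large $n$ this gives
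\[
\E[e^{\theta Y}-1]\le\theta e^M\,\E[X;X\ge R]+\theta\int_M^\infty e^{-\epsilon v}\,\frac{dv}v\le\epsilon\theta,
\]
if first $M$ and then $R$ are large. Thus, among any given set of indices, the medium summands have sum at least $u+\epsilon n$ with probability at most $e^{-\theta u}$.

\textbf{Step 3:} By \eqref{eq:scaling}, for large $R$,
\begin{equation}\label{eq:rescale}
J(na')\le(1+\epsilon)\sum_jc(z_j)\quad\text{whenever all }z_j\ge R\text{ and }na'\le\sum_jz_j\le3na'.
\end{equation}
Suppose that $S_n\ge na$ and that the small summands have sum less than $\epsilon n$. Round the big summands down to multiples $z_j$ of $\tau^2n$. Then $z_j\ge\tau n$, and each big summand is at most $(1+\tau)z_j$. There are two cases.

Suppose first that $\sum_jz_j\ge na'$. Cap each $z_j$ at the least multiple of $\tau^2n$ that is at least $na'$, and pass to a minimal subcollection $z_1,\dots,z_l$ whose sum is at least $na'$. This sum is at most $3na'$. The probability that $l$ distinct summands are at least $z_1,\dots,z_l$, respectively, is at most
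\[
\prod_jn\overline F(z_j)\le\tau^{-l}e^{-\sum_jc(z_j)}\le\tau^{-l}e^{-J(na')/(1+\epsilon)}.
\]

Suppose instead that $t=na'-\sum_{j=1}^lz_j>0$, where $l\ge0$. The medium summands then have sum at least $t+(\epsilon+\tau)n$. By Step 2, the probability of this case for given $z_1,\dots,z_l$ is at most
\[
\tau^{-l}\exp\Big(-\sum_jc(z_j)-(1-\epsilon)\theta_n(t+\tau n)\Big).
\]
Choose $x^*\in[R,\tau n]$ with $c(x^*)/x^*\le(1+\epsilon)\theta_n$. Apply \eqref{eq:rescale} to the $z_j$ together with $\lceil t/x^*\rceil$ copies of $x^*$. It shows that the last display is at most $\tau^{-l}\exp(-(1-\epsilon)(1+\epsilon)^{-2}J(na'))$.

In both cases $l\le3a'/\tau$, and the number of possible tuples $(z_j)$ is bounded independently of $n$. Sum over them, and let $n\to\infty$ and then $\epsilon\to0$. \hfill\qedsymbol

\subsection*{Proof of Corollary \ref{co:attraction}}

Suppose $J$ is regularly varying with index $\beta$. Divide the bounds of Theorem \ref{th:cramer} by $J(n)$, let $n\to\infty$, and then let $a',a''\to a$. This gives (1) with limit $a^\beta$. We have $\beta\in[0,1]$ because $J(x)\to\infty$ and $J(x)/x\to0$.

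Conversely, suppose (1) holds with limit $L(a)$, which is nondecreasing in $a$. By the uniformity in Theorem \ref{th:cramer}, for $0<a_1<a<a_2$ and real $t\to\infty$,
\[
L(a_1)\le\liminf\frac{J(ta)}{b_{\lfloor t\rfloor}}\le\limsup\frac{J(ta)}{b_{\lfloor t\rfloor}}\le L(a_2).
\]
So $J(ta)/b_{\lfloor t\rfloor}\to L(a)$ at every continuity point $a$ of $L$. Hence $J(\lambda t)/J(t)$ has a finite positive limit for all but countably many $\lambda>0$. The function $J$ is Lebesgue measurable, since the sets $\{J<u\}$ are analytic. A positive measurable function for which this limit exists and is finite and positive on a set of $\lambda$ of positive measure is regularly varying \cite[Theorem 1.4.1]{bgt}. \hfill\qedsymbol

\end{document}
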